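\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathfrak C}
\newcommand{\cc}{\mathfrak c}
\newcommand{\one}{\mathbf 1}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bv}{\mathbf v}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sq}{\operatorname{sq}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rsum}{\sideset{}{^*}\sum}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
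\renewcommand{\pmod}[1]{\,\,(\mathrm{mod}\,{#1})}

\begin{document}
\title{A short proof of Merikoski's theorem on primes represented by $aX^2+bY^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For coprime positive integers $a$ and $b$, Merikoski has shown that $ax^2+by^3$ takes the expected number of prime values, provided that the Hecke eigenvalues of real quadratic fields cancel along binary cubic forms. We give a shorter, self-contained proof under the same hypothesis. It uses no spectral theory of automorphic forms. Its deepest inputs are Weil's bound for Kloosterman sums and Siegel's theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theorems of Friedlander and Iwaniec \cite{FI} on $X^2+Y^4$ and of Heath-Brown \cite{HB} on $X^3+2Y^3$ both exploit a factorization of the polynomial over a number field. Merikoski \cite{M} found a way to count the prime values of $aX^2+bY^3$, which has no such factorization, subject to the following conjecture.

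Let $d$ be the discriminant of a real quadratic field, and let $\lambda_{\chi\xi^\ell}$ be the Hecke eigenvalues attached to a class group character $\chi$ and an integer $\ell$ (see Section \ref{sec:binary}). For the trivial character we have $\lambda_1(n)=\sum_{c\mid n}(\frac dc)$, with the Kronecker symbol. We write $\lambda_1^\flat(n,T)$ for the part of this sum with $c>T$. All of these functions are taken to vanish at $n=0$.

\medskip
\noindent\textbf{Conjecture $\mathrm C_a(\eps)$} (\cite{M}).
Uniformly in $d$, in $B_1,B_2>1$, and in forms $C(y_1,y_2)=c_1y_1^3-c_2y_2^3$ with positive integers $c_1,c_2$, every $\chi\xi^\ell\neq1$ satisfies
\begin{equation}\label{eq:C1}
\sum_{\substack{y_1\le B_1,\ y_2\le B_2\\ a\mid C(y_1,y_2)}}\lambda_{\chi\xi^\ell}\bigl(\tfrac1a|C(y_1,y_2)|\bigr)\ll_\eps\max\{B_1^2,B_2^2,c_1^2,c_2^2,d,\ell^2\}^\eps(B_1+B_2).
\end{equation}
Moreover, there is an $\eta_0>0$ such that, whenever $(B_1+B_2)^{1-\eta_0}\le T\le B_1+B_2$,
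\begin{equation}\label{eq:C2}
\sum_{\substack{y_1\le B_1,\ y_2\le B_2\\ a\mid C(y_1,y_2)}}\lambda_1^\flat\bigl(\tfrac1a|C(y_1,y_2)|,T\bigr)\ll\max\{c_1^2,c_2^2,d\}^{\eta_0}(B_1^2+B_2^2)^{1-\eta_0}.
\end{equation}

Our purpose is to give a simpler proof of the main result of \cite{M}.

\begin{theorem}[{\cite[Theorem 1.1]{M}}]\label{thm:main}
Suppose that $a$ and $b$ are coprime positive integers and that Conjecture $\mathrm C_a(\eps)$ is true for every $\eps>0$. Then
\[
\sum_{x\le X^{1/2}}\sum_{y\le X^{1/3}}\Lambda(ax^2+by^3)=(1+o(1))X^{5/6}.
\]
\end{theorem}

The only earlier proof that we know of is spread over three papers: \cite{M} quotes a divisor estimate of Grimmelt and Merikoski \cite{GM1}, which in turn rests on their spectral theorem in \cite{GM2}. The proof below needs only the class number formula and the textbook results listed in Section \ref{sec:tools}. Our intermediate estimates are weaker than those of \cite{M,GM1}, since we prove only what Theorem \ref{thm:main} requires.

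\subsection{Overview}
As in \cite{M}, the problem is reduced to sums of Type I, Type II and Type I$_2$. In place of the iterated Buchstab decomposition we use a single identity (Lemma \ref{le:identity}), a hybrid of the identities of Linnik and Heath-Brown \cite[Chapter 13]{IK}. It produces bilinear sums whose variables are already separated.

\subsubsection{Type I sums}
We need a level of distribution only a little beyond $X^{1/3}$. Quadratic Gauss sums give this, so the cubic exponential sums that lead to the level $X^{5/9}$ in \cite{M} are not required.

\subsubsection{Type II sums}
We keep the central idea of \cite{M}: the Cauchy--Schwarz inequality leads to an equation between a binary quadratic form and a binary cubic form, and Hecke characters detect its solutions. The simplification is in the main term. We subtract a truncated singular series before expanding the square, after which the main terms agree term by term. Major arc models of this kind are standard in the circle method, and Grimmelt, Merikoski, Pandey and Pascadi \cite{GMPP} use one for the related problem of primes $n^2+h$. The factor $1/L(1,(\frac d\cdot))$ from the class number formula cancels, and the ordinary large sieve bounds the tail of the singular series. This removes the auxiliary sequence of \cite[Section 6]{M}, the functional equation of Hecke $L$-functions, and the quadratic and sextic large sieves \cite{HBq,BY}.

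The characters $\chi\xi^\ell$ need not detect the sign of a norm, or membership in a non-maximal order. We avoid both conditions by positivity: after Cauchy--Schwarz we also include the polynomial $ax^2-by^3$ and half-integral values of $x$.

\subsubsection{Type I$_2$ sums}
As is noted in \cite{M}, any level $X^{1/6+\eta}$ is enough, and we show that Weil's bound reaches such a level. Parametrizing the curve $ax^2+by^3=0$ leads directly to Weyl sums for the roots of $ab\nu^2+y$. This replaces the Hecke operators of \cite{GM1}. We bound the Weyl sums by the Poincar\'e series method of Duke, Friedlander and Iwaniec \cite{DFI}, combined with the idea from \cite[Proposition 4.1]{GM1} of counting close pairs of Heegner points on average over the level. The Poincar\'e series is never expanded spectrally. We need only its norm, which is found by unfolding.

\subsection{Notation and standard results}\label{sec:tools}
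We assume the hypotheses of Theorem \ref{thm:main} throughout. Fix $0<\delta\le10^{-5}$ and $0<\eta\le\min\{10^{-3},\eta_0/10\}$, let $X$ be large in terms of these, and put
\begin{gather*}
F(x,y)=ax^2+by^3,\qquad A=X^{1/2},\qquad B=X^{1/3},\qquad \LL=\log X,\\
W=X^\delta,\qquad Y=X^{\eta^2},\qquad T=BX^{-\eta/2},\qquad P=\LL^{108}.
\end{gather*}
Implied constants may depend on all fixed data unless we say otherwise. A positive integer is \emph{rough} if it has no prime factor below $W$, and $\sum^*$ denotes a sum over rough integers. A rough integer of size $X^{O(1)}$ has $O(1)$ divisors.

We write $e(u)=e^{2\pi iu}$ and $\widehat\Psi(v)=\int\Psi(u)e(-uv)\dd u$. Further, $\tau$ is the divisor function, $\cc_q$ is the Ramanujan sum, $\sq(n)$ is the largest integer whose square divides $n$, and $\E$ is the mean value of a periodic function. We fix a smooth function $\theta$ with $\one_{[-1,1]}\le\theta\le\one_{[-2,2]}$. Note that
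\begin{equation}\label{eq:local}
ax^2\pm by^3\equiv0\pmod q\quad\text{has exactly $q$ solutions for square-free $q$.}
\end{equation}
Indeed, modulo a prime $p\nmid ab$ the non-zero solutions are parametrized by $x/y$, and for $p\mid ab$ one variable vanishes while the other is free.

We use the following results. See \cite{IK} for (T1)--(T5), \cite[Theorem 4.2]{V} for (T6), and \cite[Corollary 6.10]{ODC} for (T7).
\begin{enumerate}
\item[(T1)] \emph{Poisson summation.} Let $j\in\{1,2\}$. Let $\Psi$ be smooth on $\R^j$ and supported in a ball of radius $X^{O(1)}$, with derivatives of each order $J$ of size $O_J(X^{O(1)}H^{-J})$. If $\gamma\ll X^{O(1)}$ is periodic on $\Z^j$ modulo $q\le HX^{-\eps}$, then $\sum\gamma\Psi=(\E\gamma)\int\Psi+O_\eps(X^{-100})$.
\item[(T2)] \emph{Siegel and P\'olya--Vinogradov.} We have $L(1,(\frac d\cdot))\gg_\eps d^{-\eps}$ and $\sum_{j>H}(\frac dj)j^{-1}\ll H^{-1}\sqrt d\log d$.
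\item[(T3)] \emph{Prime number theorem and Siegel--Walfisz.} For a character $\psi$ of modulus at most $(\log H)^K$ we have $\sum_{n\le H}\Lambda(n)\psi(n)=\one_{\psi\text{ principal}}H+O_K(H(\log H)^{-K})$.
\item[(T4)] \emph{Large sieve.} Summing over the primitive characters $\psi$ of modulus at most $R$, we have $\sum_\psi|\sum_{n\le H}\gamma_n\psi(n)|^2\le(R^2+H)\sum_n|\gamma_n|^2$.
\item[(T5)] \emph{Weil's bound.} Kloosterman sums satisfy $|S(h,h;r)|\le\tau(r)(h,r)^{1/2}r^{1/2}$.
\item[(T6)] \emph{Gauss sums.} For $k\in\{2,3\}$ we have $\E_x\,e(rx^k/q)\ll(q/(r,q))^{-1/k}$.
\item[(T7)] \emph{Fundamental lemma.} Let $\gamma_n\ge0$ be finitely supported, and let $\Pi$ be the product of the primes below $w\ge2$. For $c\mid\Pi$ write $\sum_{c\mid n}\gamma_n=\mathfrak g(c)\mathcal Y+\rho_c$, where $\mathcal Y\ge0$ and $\mathfrak g$ is multiplicative with $0\le\mathfrak g(p)\le1-(1-1/p)^2$. Then for $s\ge20$, with absolute implied constants,
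\[
\sum_{(n,\Pi)=1}\gamma_n=(1+O(e^{-s}))\,\mathcal Y\prod_{p<w}(1-\mathfrak g(p))+O\Bigl(\sum_{c\mid\Pi,\ c\le w^s}|\rho_c|\Bigr).
\]
\end{enumerate}

\section{Restricted representations by indefinite binary quadratic forms}\label{sec:binary}

\subsection{Real quadratic fields}
Let $O_d$ be the ring of integers of $\Q(\sqrt d)$, let $\CC(d)$ be its ideal class group, of order $h(d)$, and let $R_d=\log\eps_d$, where $\eps_d>1$ is the fundamental unit. The class number formula reads
\begin{equation}\label{eq:cnf}
2h(d)R_d=\sqrt d\,L(1,(\tfrac d\cdot)).
\end{equation}
For $z\ne0$ with conjugate $z^\sigma$, put $\alpha(z)=\frac12\log|z/z^\sigma|$. Since $\alpha(\eps_d)=R_d$, the formula $\xi^\ell((z))=e(\ell\alpha(z)/R_d)$ defines a character on principal ideals. We fix an extension of it to all fractional ideals. For $\chi\in\widehat{\CC(d)}$, the eigenvalue $\lambda_{\chi\xi^\ell}(n)$ is the sum of $\chi\xi^\ell$ over the integral ideals of norm $n$.

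\subsection{Indefinite binary quadratic forms}
For odd positive integers $n_1\equiv n_2\pmod4$ we put
\[
d=n_1n_2,\qquad Q(\bx)=n_2x_1^2-n_1x_2^2,\qquad C(\by)=b(n_2y_1^3-n_1y_2^3).
\]
Here $\by\in\Z^2$, while $\bx$ runs over the lattice $\mathcal Z=\Z^2\cup(\frac12+\Z)^2$. On this lattice $Q$ is an integral form of discriminant $d$, because
\[
Q(u+\tfrac v2,\tfrac v2)=n_2u^2+n_2uv+\tfrac14(n_2-n_1)v^2.
\]
We call the pair $(n_1,n_2)$ \emph{admissible} if, in addition, $d>1$ is rough and square-free and $n_1,n_2\le2BX^{-\eta}$. For the rest of this section we consider an admissible pair. Then $d$ is a fundamental discriminant, and $C(\by)\neq0$ for $\by\ne0$.

The map $\bx\mapsto z(\bx)=n_2x_1+x_2\sqrt d$ identifies $\mathcal Z$ with the ideal $\mathfrak n=\Z n_2+\Z\frac{n_2+\sqrt d}2$ of $O_d$, which has norm $n_2$. We have $z(\bx)z(\bx)^\sigma=n_2Q(\bx)$. We abbreviate $\alpha(z(\bx))$ to $\alpha(\bx)$, and note that
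\begin{equation}\label{eq:angle}
\alpha(\bx)=\frac12\log\frac{(x_1\sqrt{n_2}+x_2\sqrt{n_1})^2}{|Q(\bx)|}\in[0,\LL]\qquad\text{for }0<x_1,x_2\ll A.
\end{equation}
For a function $G(\bv,t)$ on $\R^2\times\R$ define
\[
\mathcal N(G)=\sum_{\by}\ \sum_{\substack{\bx\in\mathcal Z,\ z(\bx)>0\\ a|Q(\bx)|=|C(\by)|}}G\bigl(\tfrac{\by}B,\alpha(\bx)\bigr),\qquad
\mathfrak T=\mathfrak T(n_1,n_2)=\frac a{L(1,(\frac d\cdot))}\sum_{c\le T}\Bigl(\frac dc\Bigr)\E_{\by}\one_{ac\mid C(\by)}.
\]
The conjecture enters only through the next lemma.

\begin{lemma}\label{le:count}
Let $G$ be smooth and supported in $\mathcal K\times[-2\LL,2\LL]$, where $\mathcal K$ is a fixed compact subset of $(0,\infty)^2$. Suppose that $\partial_{v_1}^i\partial_{v_2}^j\partial_t^kG\ll_{i,j,k}Y^{i+j}$ for all $i,j,k\ge0$. Then
\[
\mathcal N(G)=\frac{2B^2}{a\sqrt d}\Bigl(\mathfrak T\int G+O(Y^{-1})\Bigr).
\]
\end{lemma}

\begin{proof}
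The points $\bx$ with $z(\bx)>0$ and $|Q(\bx)|=k$ correspond to the positive generators of the principal ideals $\mathfrak n\mathfrak a$, where $\mathfrak a$ is integral of norm $k$. On the positive generators of one such ideal, $\alpha$ runs once through a coset of $R_d\Z$. We apply Poisson summation on this coset and detect principal ideals by class group characters. This gives
\[
\mathcal N(G)=\frac1{h(d)R_d}\sum_{\chi}\sum_{\ell\in\Z}\chi\xi^\ell(\mathfrak n)\sum_{a\mid C(\by)}\widehat G\bigl(\tfrac{\by}B,\tfrac\ell{R_d}\bigr)\lambda_{\chi\xi^\ell}\bigl(\tfrac1a|C(\by)|\bigr),
\]
where the Fourier transform is taken in $t$.

We have $\partial_{v_1}\partial_{v_2}\widehat G(\bv,u)\ll Y^2\LL(1+|u|)^{-2}$ and $1\ll R_d\ll X$. Partial summation in $\by$ involves only boxes with $B_1,B_2\asymp B$. Hence, by \eqref{eq:C1}, the characters $\chi\xi^\ell\ne1$ contribute
\[
\ll_\eps\frac{Y^2\LL B}{R_d}\sum_\ell\frac{(X+\ell^2)^\eps}{(1+|\ell|/R_d)^2}\ll Y^2X^{3\eps}B\ll\frac{B^2}{\sqrt d}\,Y^2X^{-\eta+3\eps}.
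\]
Likewise, by \eqref{eq:C2}, \eqref{eq:cnf} and (T2), the part $\lambda_1^\flat(\cdot,T)$ of $\lambda_1$ contributes $\ll B^2d^{-1/2}Y^2X^{-2\eta\eta_0+o(1)}$. Both bounds are acceptable by the choice of $\eta$ and $Y$. What is left is
\[
\frac1{h(d)R_d}\sum_{c\le T}\Bigl(\frac dc\Bigr)\sum_{ac\mid C(\by)}\widehat G\bigl(\tfrac{\by}B,0\bigr).
\]
This gives the main term by (T1), with $H=B/Y$, and \eqref{eq:cnf}.
\end{proof}

\section{Lemmas}

We first compare $\mathfrak T$ with a truncated singular series. For odd $n_1\equiv n_2\pmod4$ let
\[
\mathfrak S=\mathfrak S(n_1,n_2)=\sum_{q\le P}\E_{\bx\in\mathcal Z}\,\E_{\by}\,\cc_q\bigl(aQ(\bx)+C(\by)\bigr).
\]

\begin{lemma}\label{le:series}
Every admissible pair satisfies $\mathfrak T\ll X^{o(1)}$. For $X^{1/6}\le N\le BX^{-\eta}$ we have
\[
\sum_{\substack{n_1,n_2\le2N\\ \text{\rm admissible}}}|\mathfrak T-\mathfrak S|\ll N^2\LL^{-10}.
\]
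\end{lemma}

\begin{proof}
Put $q'=q/(q,a)$ and consider the multiplicative function
\[
t(q)=\frac1{q'}\Bigl(\frac d{q'}\Bigr)\E_{\by}\,\cc_q(C(\by)).
\]
For $(q,rd)=1$ we have the classical evaluation $\E_{\bx\in\mathcal Z}\,e(rQ(\bx)/q)=(\frac dq)/q$. (For odd $q$ this is a product of two Gauss sums. Over $\Z_2$ the form is equivalent to $uv$ or to $u^2+uv+v^2$, according as $d\equiv1$ or $5\pmod 8$.) We also have $\one_{ac\mid C}=\frac1{ac}\sum_{q\mid ac}\cc_q(C)$, and $q\mid ac$ if and only if $c=q'j$ for some $j$. Since $P<W$, these two facts give
\begin{equation}\label{eq:ST}
\mathfrak S=\sum_{q\le P}t(q),\qquad \mathfrak T=\frac1{L(1,(\frac d\cdot))}\sum_{\substack{q,j\\ q'j\le T}}t(q)\Bigl(\frac dj\Bigr)\frac1j.
\end{equation}

The function $t(q)$ vanishes unless $(q,d)=1$, so (T6) gives $t(q)\ll q^{-2/3}$. For a prime $p\nmid6ab$, counting the zeros of $C$ modulo $p$ with cubic characters gives
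\[
t(p)=\frac{p-1}{p^2}\sum_{\substack{\psi\pmod p\\ \text{of order }6}}\psi(n_1)\overline\psi(n_2).
\]
Write $q=q_1q_2$, where $q_1$ is the product of the primes $p\nmid6ab$ that divide $q$ exactly once. Then $t(q_1)$ is a linear combination of the values $\psi(n_1)$ of at most $\tau(q_1)$ primitive characters modulo $q_1$, with coefficients that are independent of $n_1$ and of size at most $1/q_1$. Also, $q_2$ is a powerful number times a divisor of $6ab$, so $\sum q_2^{-5/9}$ converges. In particular $\sum_{q\le aB}|t(q)|\ll\LL^2$, and (T2) gives $\mathfrak T\ll X^{o(1)}$.

We claim that, for every $R\ge1$, every set of integers $\mathcal Q\subseteq(R,aB]$ and every fixed $n_2$,
\begin{equation}\label{eq:tail}
\sum_{\substack{n_1\le2N\\ (n_1,n_2)\text{ admissible}}}\Bigl|\sum_{q\in\mathcal Q}t(q)\Bigr|\ll NR^{-1/9}\LL^2.
\end{equation}
Let $|\gamma_n|\le1$. Since $B^2\le N^4$, applying (T4) to the fourth power of the inner sum gives
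\[
\sum_{\psi}\Bigl|\sum_{n\le2N}\gamma_n\psi(n)\Bigr|^8\ll N^8\LL^{15},
\]
where $\psi$ runs over the primitive characters of modulus at most $aB$. For each $q_2$, choose the $\gamma_{n_1}$ so as to remove the absolute values from the sum over $q_1$. By H\"older's inequality, the left side of \eqref{eq:tail} is
\[
\ll N\LL^2\sum_{q_2}q_2^{-2/3}\Bigl(\sum_{q_1>R/q_2}\frac{\tau(q_1)}{q_1^{8/7}}\Bigr)^{7/8}\ll N\LL^2\sum_{q_2}q_2^{-2/3}\Bigl(\frac{q_2}R\Bigr)^{1/9}.
\]
This proves the claim.

We now split the sum for $\mathfrak T$ in \eqref{eq:ST} at $q=X^{\eta/4}$. By (T2), and \eqref{eq:tail} for each $j$, the larger $q$ contribute $\ll X^{-\eta/36+o(1)}$ on average over $n_1,n_2\le2N$. For the smaller $q$, (T2) shows that the sum over $j$ is $L(1,(\frac d\cdot))(1+O(X^{-\eta/5}))$. So, up to an acceptable error, $\mathfrak T-\mathfrak S$ equals $\sum_{P<q\le X^{\eta/4}}t(q)$. The lemma follows from \eqref{eq:tail} with $R=P$.
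\end{proof}

The other two lemmas are needed for the Type I and Type I$_2$ sums.

\begin{lemma}\label{le:roots}
An integral binary quadratic form of discriminant $D\ne0$ has $\ll q^{o(1)}\sq(D)$ zeros in $\mathbb P^1(\Z/q\Z)$.
\end{lemma}

\begin{proof}
It suffices to prove the bound $O(p^{\lfloor v_p(D)/2\rfloor})$ for $q=p^j$. Dividing the form by $p^k$ and lowering the modulus accordingly reduces the count by a factor of at most $2p^k$, so we may suppose that the form is non-zero modulo $p$. After a change of variables its leading coefficient is a unit. Completing the square then reduces the problem to $u^2\equiv D\pmod{p^j}$, which has at most $4p^{\lfloor v_p(D)/2\rfloor}$ solutions.
\end{proof}

Define the Weyl sum
\[
S_y(h,d)=\sum_{\substack{\nu\pmod d\\ ab\nu^2+y\equiv0\pmod d}}e\Bigl(\frac{h\nu}d\Bigr).
\]

\begin{lemma}\label{le:weyl}
Let $1\le y,|h|,K,D\le X$ and suppose that $Z=D/\sqrt y\ge1$. For each $q$ let $\Psi_q$ be smooth and supported in $[1,4]$, with $\Psi_q^{(j)}\ll1$ for $0\le j\le4$. Then
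\[
\sum_{q\le K}\Bigl|\sum_{q\mid d}\Psi_q\bigl(\tfrac dD\bigr)S_y(h,d)\Bigr|\ll X^{o(1)}\Bigl(1+\frac{|h|}Z\Bigr)^4\sq(y)^{1/2}(Ky^{1/2}+y)^{1/2}(KZ+Z^{3/2})^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\HH$ be the upper half-plane, with hyperbolic measure $\mu$ and Laplacian $\Delta$. Let $\mathcal H$ be the set of points $z=(m_2+i\sqrt{aby})/m_1$, where the $m_j$ are integers with $m_1>0$ and $m_1m_3-m_2^2=aby$. To such a point we attach the form
\[
Q_z(r,t)=m_1|rz+t|^2=m_3r^2+2m_2rt+m_1t^2.
\]
A matrix $\left(\begin{smallmatrix}u&v\\ r&t\end{smallmatrix}\right)\in\SL_2(\Z)$ preserves $\mathcal H$. It replaces $m_1$ by $Q_z(r,t)$ and $m_2$ by $m_3ur+m_2(ut+vr)+m_1vt$. Hence $\Gamma=\Gamma_0(abq)$ preserves the subset $\mathcal H_q$ on which $abq\mid m_1$ and $ab\mid m_2$. We regard $\Gamma$ as a subgroup of $\operatorname{PSL}_2(\Z)$.

Writing $m_1=abd$ and $m_2=ab\nu$, we see that the sum over $d$ in the lemma equals
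\[
\Sigma_q=\sum_{z\in\Gamma_\infty\backslash\mathcal H_q}\phi(z)=\sum_{z\in\Gamma\backslash\mathcal H_q}\frac{\mathcal P_q(z)}{|\Gamma_z|},
\]
where $\Gamma_z$ is the stabilizer of $z$ and
\[
\phi(z)=e(h\Re z)\,\Psi_q\Bigl(\frac1{\sqrt{ab}\,Z\Im z}\Bigr),\qquad \mathcal P_q(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\phi(\gamma z).
\]
For any smooth $\mathcal P$ on $\HH$, Green's formula with a truncated fundamental solution gives
\[
\mathcal P(z)\ll\int_{\dist(z,w)\le1/2}\bigl(|\mathcal P(w)|+|\Delta\mathcal P(w)|\bigr)\,|\log\dist(z,w)|\dd\mu(w).
\]
We insert this bound into itself. Since the logarithm is square-integrable, we obtain the Sobolev inequality $\mathcal P(z)\ll\sum_{j=0}^2\int_{\dist(z,w)\le1}|\Delta^j\mathcal P|\dd\mu$. Therefore
\begin{equation}\label{eq:sobolev}
\Sigma_q\ll\sum_{j=0}^2\int_{\Gamma\backslash\HH}n_q\,|\Delta^j\mathcal P_q|\dd\mu\le\|n_q\|\sum_{j=0}^2\|\Delta^j\mathcal P_q\|,
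\end{equation}
where $n_q(w)=\#\{z\in\mathcal H_q:\dist(z,w)\le1\}$ and the norms are those of $L^2(\Gamma\backslash\HH,\mu)$.

\emph{The norm of $n_q$.} Let $w$ lie in the standard fundamental domain of $\SL_2(\Z)$, and let $\mathcal H(w)$ be the set of points of $\mathcal H$ within distance $1$ of $w$. These satisfy $\Re z\ll\Im z$, that is, $m_2\ll\sqrt y$. Since $m_1\mid m_2^2+aby$, there are $\ll y^{1/2}X^{o(1)}$ of them. The cosets $\Gamma\gamma$ in the modular group are indexed by their bottom rows $(r:t)\in\mathbb P^1(\Z/abq\Z)$, so
\[
\sum_{\Gamma\gamma}n_q(\gamma w)^2\le\sum_{z,z'\in\mathcal H(w)}\#\{(r:t):Q_z(r,t)\equiv Q_{z'}(r,t)\equiv0\pmod{abq}\}.
\]
Each summand is $\ll X^{o(1)}\sq(y)$ by Lemma \ref{le:roots}. For $z\ne z'$ it vanishes unless $q$ divides the resultant of $Q_z$ and $Q_{z'}$. This resultant has size $X^{O(1)}$, and it is non-zero because the two forms have no common complex root. Summing over $q$ and integrating over $w$, we get
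\begin{equation}\label{eq:nq}
\sum_{q\le K}\|n_q\|^2\ll X^{o(1)}\sq(y)(Ky^{1/2}+y).
\end{equation}

\emph{The norm of $\mathcal P_q$.} Unfolding, and sorting $\gamma$ by its lower left entry $r$, gives
\[
\|\mathcal P_q\|^2=\int_{\Gamma_\infty\backslash\HH}|\phi|^2\dd\mu+\sum_{\substack{r>0\\ abq\mid r}}S(h,h;r)\int_\HH\phi\Bigl(\frac{-1}{r^2z}\Bigr)\overline{\phi(z)}\dd\mu(z).
\]
The first term is $O(Z)$. The last integrand is supported where $\Im z\asymp1/Z$ and $|z|\asymp1/r$. This region is empty unless $r\ll Z$, and it has measure $O(Z/r)$. By (T5),
\begin{equation}\label{eq:Pq}
\sum_{q\le K}\|\mathcal P_q\|^2\ll KZ+Z\sum_{r\ll Z}\frac{\tau(r)^2(h,r)^{1/2}}{r^{1/2}}\ll X^{o(1)}(KZ+Z^{3/2}).
\end{equation}
The function $\Delta^j\mathcal P_q$ is the Poincar\'e series of $\Delta^j\phi$, which is $e(h\Re z)$ times a function of $\Im z$ of size $O((1+|h|/Z)^{2j})$. So it satisfies \eqref{eq:Pq} with an extra factor $(1+|h|/Z)^{4j}$. The lemma now follows from \eqref{eq:sobolev}, \eqref{eq:nq} and Cauchy--Schwarz in $q$.
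\end{proof}

\section{Set-up and arithmetic information}

Fix non-negative functions $f,g\in C_c^\infty(0,\infty)$. Let $\sigma$ be the density of the values of $F$ with respect to the measure $f(x/A)g(y/B)\dd x\dd y$, that is,
\[
\sigma(u)=\int_{by^3<u} f\bigl(\tfrac xA\bigr)g\bigl(\tfrac yB\bigr)\frac{\mathrm dy}{2ax},\qquad x=\sqrt{(u-by^3)/a}.
\]
Then $X^{1/6}\sigma(Xu)$ is a fixed function in $C_c^\infty(0,\infty)$. We put
\[
a_n=\sum_{F(x,y)=n}f\bigl(\tfrac xA\bigr)g\bigl(\tfrac yB\bigr),\qquad b_n=\sigma(n),\qquad w_n=a_n-b_n,\qquad \mathcal X=\int\sigma=X^{5/6}\widehat f(0)\widehat g(0).
\]
In Section \ref{sec:sieve} we deduce Theorem \ref{thm:main} from its smooth form.

\begin{theorem}\label{thm:smooth}
We have $\sum_n\Lambda(n)w_n=o(X^{5/6})$.
\end{theorem}

This rests on three propositions, of which only Proposition \ref{prop:II} depends on the conjecture. Let
\[
s=\frac1{1000\delta},\qquad V=\prod_{p<W}\Bigl(1-\frac1p\Bigr)\asymp\frac1{\delta\LL}.
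\]
We write $E_k$ for non-negative quantities, not always the same, with $\sum_kE_k\le X^{5/6-\delta+o(1)}$. The implied constants in Propositions \ref{prop:I} and \ref{prop:I2} are independent of $\delta$ and $\eta$.

\begin{proposition}[Type I information]\label{prop:I}
For rough $k\le X^{2/5}$, each of the sums $\sum^*_na_{kn}$ and $\sum^*_nb_{kn}$ equals
\[
(1+O(e^{-s}))\frac{\mathcal XV}k+O(E_k).
\]
\end{proposition}

\begin{proposition}[Type II information]\label{prop:II}
Let $\alpha_m$ and $\beta_n$ be bounded and supported on rough integers, with $\beta_n=0$ unless $X^{1/6+\eta}<n\le X^{1/3-\eta}$. Suppose that, for every $K>0$,
\begin{equation}\label{eq:SW}
\sum_{n\le H}\beta_n\psi(n)\ll_KH\LL^{-K}
\end{equation}
for all $H\ge1$ and all non-principal characters $\psi$ of modulus at most $\LL^K$. Then
\[
\sum_{m,n}\alpha_m\beta_nw_{mn}\ll X^{5/6}\LL^{-2}.
\]
\end{proposition}

\begin{proposition}[Type I$_2$ information]\label{prop:I2}
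For rough $k\le X^{1/6+\eta}$ we have
\[
\rsum_n\tau(n)w_{kn}\ll\frac{e^{-s}}{\delta^2}\cdot\frac{X^{5/6}}{k\LL}+E_k.
\]
\end{proposition}

\section{Proofs of Propositions \ref{prop:I} and \ref{prop:I2}}

\subsection{Parametrizing the congruence}
In this section $x$ and $y$ are restricted by $(x,b)=(y,a)=1$. This is equivalent to $(F,ab)=1$, so it holds whenever $F=F(x,y)$ is rough. As a substitute for $\one_{d\mid F}$ we use
\[
\varrho_d(x,y)=\#\{\nu\pmod d:\ y\equiv-ab\nu^2,\ x\equiv by\nu\pmod d\},
\]
which is multiplicative in $d$. It vanishes unless $d\mid F$, since the two congruences give $F\equiv by^2(ab\nu^2+y)\equiv0$. Conversely, suppose that $p^j\mid F$. If $p\nmid y$, the only solution modulo $p^j$ is $\nu\equiv x/(by)$. If $p\mid y$, then $p\mid x$, and the only solution modulo $p$ is $\nu\equiv0$. Thus
\begin{equation}\label{eq:rho}
\varrho_d=\one_{d\mid F}\quad\text{if }(x,y)=1,\qquad\qquad\varrho_d\one_{c\mid F}=\varrho_{[d,c]}\quad\text{for square-free }c.
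\end{equation}
If $F$ is rough and $(x,y)>1$, then some prime $p\ge W$ divides both $x$ and $y$. Lemma \ref{le:roots} gives $\varrho_d\ll X^{o(1)}\sq(y)$, and so
\begin{equation}\label{eq:swap}
\sum_{\substack{x\asymp A,\ y\asymp B\\ F\text{ rough}}}\sum_d\tau(d)|\varrho_d-\one_{d\mid F}|\ll X^{o(1)}\sum_{p\ge W}\frac Ap\sum_{j\le B}\frac{jB}{[j^2,p]}\ll X^{5/6-\delta+o(1)}.
\end{equation}
We may therefore use $\varrho_d$ in place of $\one_{d\mid F}$ in both propositions.

\subsection{The remainder terms}
Define $r_d$ by
\[
\sum_{x,y}f\bigl(\tfrac xA\bigr)g\bigl(\tfrac yB\bigr)\varrho_d(x,y)=\one_{(d,ab)=1}\frac{\varphi(ab)}{ab}\cdot\frac{\mathcal X}d+r_d.
\]
Then $r_d=0$ unless $(d,ab)=1$. In that case we write $x=by\nu+dj$ with $(j,b)=1$, and Poisson summation in $j$ turns the left side into
\[
\frac A{bd}\sum_h\cc_b(h)\widehat f\Bigl(\frac{hA}{bd}\Bigr)\sum_yg\bigl(\tfrac yB\bigr)S_y(hy,d).
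\]
For $h=0$ we treat $y=-ab\nu^2+dj$ in the same way. By (T6),
\[
\sum_yg\bigl(\tfrac yB\bigr)S_y(0,d)=\frac B{ad}\sum_l\cc_a(l)\widehat g\Bigl(\frac{lB}{ad}\Bigr)\sum_{\nu\pmod d}e\Bigl(\frac{-lb\nu^2}d\Bigr)=\frac{\varphi(a)}aB\widehat g(0)+O(\tau(d)d^{1/2}).
\]
Hence, for $(d,ab)=1$,
\begin{equation}\label{eq:rd}
r_d=\frac A{bd}\sum_{h\ne0}\cc_b(h)\widehat f\Bigl(\frac{hA}{bd}\Bigr)\sum_yg\bigl(\tfrac yB\bigr)S_y(hy,d)+O\bigl(A\tau(d)d^{-1/2}\bigr).
\end{equation}
For $d\le X^{9/20}$ the sum over $h$ is negligible, and so
\begin{equation}\label{eq:level1}
\sum_{d\le X^{9/20}}\tau(d)|r_d|\ll X^{3/4}.
\end{equation}
For larger moduli we claim that
\begin{equation}\label{eq:level2}
\sum_{q\le X^{1/6+1/200}}\sup_\Psi\Bigl|\sum_{q\mid d}\Psi(d)r_d\Bigr|\ll X^{5/6-1/120+o(1)},
\end{equation}
where $\Psi$ runs over the smooth functions supported in $[1,X^{7/12+1/100}]$ with $|u^j\Psi^{(j)}(u)|\le1$ for $0\le j\le4$.

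The error term in \eqref{eq:rd} contributes $O(X^{4/5})$ to \eqref{eq:level2}. In the other term we localize $d$ smoothly to intervals $[D,4D]$ and truncate at $|h|\le X^\eps D/A$. Since $A=B^{3/2}$, we then have $|hy|\ll X^\eps D/\sqrt y$. We remove the condition $(d,ab)=1$ by M\"obius inversion, which multiplies $q$ by a divisor of $ab$. For each $h$ and $y$, Lemma \ref{le:weyl} now applies with $K=X^{1/6+1/100}$ and $Z\ll X^{5/12+1/100}$. The total is
\[
\ll X^{O(\eps)}\,\frac AD\cdot\frac DA\sum_{y\asymp B}\sq(y)^{1/2}\bigl(X^{1/3+1/100}\bigr)^{1/2}\bigl(X^{5/8+3/200}\bigr)^{1/2}\ll BX^{1/2-1/120+O(\eps)},
\]
which proves \eqref{eq:level2}.

\subsection{Proof of Proposition \ref{prop:I}}
We apply (T7), with $w=W$ and $W^s=X^{1/1000}$, to the values of $F$ weighted by $f(x/A)g(y/B)\varrho_k(x,y)$. By \eqref{eq:rho}, the remainder modulo $c$ is $r_{kc}$, and $\mathfrak g(p)=\one_{p\nmid ab}/p$. The formula for $a_{kn}$ follows from \eqref{eq:swap} and \eqref{eq:level1}. The formula for $b_{kn}$ follows from (T7) as well, because (T1) gives
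\begin{equation}\label{eq:blevel}
\sum_{d\mid n}b_n=\frac{\mathcal X}d+O(X^{-100})\qquad\text{for }d\le X^{2/3}.
\end{equation}
\qed

\subsection{Proof of Proposition \ref{prop:I2}}
Put $M=\sqrt{X/k}$, so that $n\asymp M^2$ on the support of $a_{kn}$ and $b_{kn}$. Pairing each divisor $m$ with $n/m$ gives
\begin{equation}\label{eq:hyperbola}
\tau(n)=2\sum_{m\mid n}\theta\Bigl(\frac m{X^{1/10}}\Bigr)+2\sum_{m\mid n}\Psi_1(m)+O\Bigl(\sum_{m\mid n}\Psi_2(m)\Bigr),
\end{equation}
where, for a large constant $C_0$,
\[
\Psi_1(u)=\theta\Bigl(\frac uM\Bigr)-\theta\Bigl(\frac u{X^{1/10}}\Bigr),\qquad\Psi_2(u)=\theta\Bigl(\frac u{C_0M}\Bigr)-\theta\Bigl(\frac{C_0u}M\Bigr).
\]
The first sum in \eqref{eq:hyperbola} contributes an acceptable amount, by Proposition \ref{prop:I} for the moduli $km$ and the bound $\sum^*_{m\le X}1/m\ll1/\delta$.

Let $\Psi\in\{\Psi_1,\Psi_2\}$. This function is non-negative, and for $u>0$ it is supported on $X^{1/10}\le u\ll M$. We apply (T7) to the values of $F$ weighted by $f(x/A)g(y/B)\sum_m\Psi(m)\varrho_{km}(x,y)$. By \eqref{eq:rho}, the condition $c\mid F$ replaces the modulus $km$ by $k[m,c]$. For $c\le X^{1/1000}$ coprime to $ab$, (T1) gives
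\[
\sum_{(m,ab)=1}\frac{\Psi(m)}{[m,c]}=\frac{\varphi(ab)}{ab}\prod_{p\mid c}\frac{2p-1}{p^2}\int_0^\infty\Psi(u)\frac{\mathrm du}u+O(X^{-100}).
\]
Thus $1-\mathfrak g(p)=(1-1/p)^2$ for $p\nmid ab$, and $\mathfrak g(p)=0$ otherwise. Sorting by $c_1=(m,c)$ and using M\"obius inversion, we find that the remainder is, up to a negligible term,
\[
\sum_m\Psi(m)r_{k[m,c]}=\sum_{c_1c_2\mid c}\mu(c_2)\sum_{kcc_2\mid d}\Psi\Bigl(\frac{c_1d}{kc}\Bigr)r_d.
\]
Here $kcc_2\le X^{1/6+3/1000}$ and $d\ll c\sqrt{kX}\le X^{7/12+2/1000}$, so \eqref{eq:level2} bounds the sum of the remainders over $k$ and $c$. Together with \eqref{eq:swap}, this gives
\[
\rsum_na_{kn}\sum_{m\mid n}\Psi(m)=(1+O(e^{-s}))\frac{\mathcal XV^2}k\int_0^\infty\Psi(u)\frac{\mathrm du}u+O(E_k).
\]
The same formula holds for $b_{kn}$, by the same sieve with \eqref{eq:blevel} and without the coprimality to $ab$. The integral is $O(\LL)$ for $\Psi_1$, where the two main terms cancel. It is $O(1)$ for $\Psi_2$, where we add them. Since $\LL^{-1}\le e^{-s}$ for large $X$, the proposition follows. \qed

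\section{Proof of Proposition \ref{prop:II}}

\subsection{Initial reductions}
For a prime $W\le p\le B^{1/2}$, the polynomial $F$ has at most $2p^2$ zeros modulo $p^2$. The integers $n$ that are not square-free therefore contribute $\ll\sum_{p\ge W}AB/p^2\ll X^{5/6}/W$. We discard them, which preserves \eqref{eq:SW}.

We split the range of $n$ into $O(\LL^3)$ intervals $I\subseteq(N,N+N\LL^{-2}]$ with $X^{1/6+\eta}\le N\le BX^{-\eta}$, and we put $M=X/N$. For $n\in I$ we replace $f(x/A)$ by $f(x/\sqrt{Mn})$ in the definitions of $a_{mn}$ and $b_{mn}$. The two weights differ by $O(\LL^{-2})$ and are supported on $x\asymp A$. As $mn$ has $O(1)$ divisors, the cost over all the intervals is $O(X^{5/6}\LL^{-2})$.

For each of the four pairs $\omega=(\iota,\epsilon)\in\{0,\frac12\}\times\{\pm1\}$, let
\[
F_\omega(x,y)=ax^2+\epsilon by^3,\qquad x\in\iota+\Z,\quad y\in\Z.
\]
The values of $F_\omega$ lie in $a\iota^2+\Z$. Let $\sigma_n^\omega$ be the density of the values of $ax^2+\epsilon by^3$ with respect to $f(x/\sqrt{Mn})g(y/B)\dd x\dd y$. Then $X^{1/6}\sigma^\omega_n(Xu)$ is supported on $u\ll1$ and has bounded derivatives in $u$ and $n/N$. For $l\in a\iota^2+\Z$ define
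\[
a_n^\omega(l)=\sum_{F_\omega(x,y)=l}f\Bigl(\frac x{\sqrt{Mn}}\Bigr)g\Bigl(\frac yB\Bigr),\qquad
b_n^\omega(l)=\sigma_n^\omega(l)\sum_{q\le P}\E_{x,y}\,\cc_q\bigl(F_\omega(x,y)-l\bigr).
\]

So far we have replaced $w_{mn}$ by $(a_n^{\omega_0}-\sigma_n^{\omega_0})(mn)$, where $\omega_0=(0,1)$. We next replace $\sigma^{\omega_0}_n$, which is the term $q=1$ of $b_n^{\omega_0}$, by all of $b_n^{\omega_0}$. For $1<q\le P$ and rough $m$, the function $n\mapsto\E_{x,y}\,\cc_q(F-mn)$ on $(\Z/q\Z)^\times$ has mean $\mu(q)\varphi(q)^{-1}\E_{x,y}\,\cc_q(F)$, which is zero by \eqref{eq:local}. It is therefore a combination of non-principal characters with coefficients of size at most $q$. By \eqref{eq:SW} and partial summation, the replacement costs $O_K(P^3X^{5/6}\LL^{-K})$ for every $K$.

\subsection{Application of Cauchy--Schwarz}
We fix $I$ and restrict $n$ to one class $n\equiv\nu\pmod4$, where $\nu=\pm1$. From now on $n,n_1,n_2$ run over the rough square-free integers of $I$ in this class. For $m\in\frac14\Z$ we have $mn\in a\iota^2+\Z$ exactly when $m\in a\iota^2\nu+\Z$. By Cauchy--Schwarz and positivity,
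\begin{align*}
\Bigl|\sum_{m,n}\alpha_m\beta_n(a_n^{\omega_0}-b_n^{\omega_0})(mn)\Bigr|^2
&\ll M\sum_\omega\sum_{m\in a\iota^2\nu+\Z}\Bigl|\sum_n\beta_n(a_n^\omega-b_n^\omega)(mn)\Bigr|^2\\
&\ll M\sum_{n_1,n_2}|\mathcal V_{aa}-\mathcal V_{ab}-\mathcal V_{ba}+\mathcal V_{bb}|,
\end{align*}
where $\mathcal V_{ab}=\sum_\omega\sum_ma_{n_1}^\omega(mn_1)b_{n_2}^\omega(mn_2)$, and similarly for the other three terms. Since $MNB^2=X^{5/3}$, it suffices to prove that
\begin{equation}\label{eq:goal}
\sum_{n_1,n_2}|\mathcal V_{aa}-\mathcal V_{ab}-\mathcal V_{ba}+\mathcal V_{bb}|\ll NB^2\LL^{-10}.
\end{equation}
We use the notation of Section \ref{sec:binary}. With $F_j=F_\omega(x_j,y_j)$ we have
\begin{equation}\label{eq:QC}
n_2F_1-n_1F_2=aQ(\bx)+\epsilon C(\by),
\end{equation}
and the two values of $\iota$ together make $\bx$ run over $\mathcal Z$.

\subsection{The singular integral}
Let $\mathcal J=\int_\R\sigma_{n_1}^\omega(mn_1)\sigma_{n_2}^\omega(mn_2)\dd m$. This is the density of the values of \eqref{eq:QC} at $0$. To compute it, substitute
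\begin{equation}\label{eq:coords}
\by=B\bv,\qquad x_1=\sqrt{Mn_1}\,\frac{e^t+\kappa e^{-t}}2,\qquad x_2=\sqrt{Mn_2}\,\frac{e^t-\kappa e^{-t}}2.
\end{equation}
Then $Q(\bx)=dM\kappa$ and $\mathrm dx_1\dd x_2=\frac12M\sqrt d\dd\kappa\dd t$, and the weight on $\bx$ becomes
\[
\Phi(\kappa,t)=f\Bigl(\frac{e^t+\kappa e^{-t}}2\Bigr)f\Bigl(\frac{e^t-\kappa e^{-t}}2\Bigr).
\]
This is a fixed function in $C_c^\infty(\R^2)$, and it is even in $\kappa$. Hence, for all four $\omega$,
\begin{equation}\label{eq:J}
\mathcal J=\frac{B^2}{2a\sqrt d}\int g(v_1)g(v_2)\Phi(\kappa(\bv),t)\dd\bv\dd t\ll\frac{B^2}N,
\end{equation}
where
\[
\kappa(\bv)=\frac{C(B\bv)}{adM}=\frac ba\Bigl(\frac N{n_1}v_1^3-\frac N{n_2}v_2^3\Bigr).
\]

\subsection{Evaluation of $\mathcal V_{ab}$, $\mathcal V_{ba}$ and $\mathcal V_{bb}$}
We show that, for all pairs $n_1,n_2$,
\begin{equation}\label{eq:cross}
\mathcal V_{ab},\ \mathcal V_{ba},\ \mathcal V_{bb}=4\mathcal J\mathfrak S+O(X^{-99}).
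\end{equation}
Every $q\le P$ is coprime to $n_1n_2$, so we may multiply the argument of $\cc_q$ by $n_1$ or $n_2$. The part of $\mathcal V_{ab}$ that belongs to a given $\omega$ is therefore
\[
\sum_{q\le P}\ \sum_{\substack{x_1,y_1\\ n_1\mid4F_1}}f\Bigl(\frac{x_1}{\sqrt{Mn_1}}\Bigr)g\Bigl(\frac{y_1}B\Bigr)\sigma_{n_2}^\omega\Bigl(\frac{n_2F_1}{n_1}\Bigr)\E_{x_2,y_2}\,\cc_q(n_2F_1-n_1F_2).
\]
We apply (T1) modulo $qn_1$. The condition $n_1\mid4F_1$ has density $1/n_1$ by \eqref{eq:local}, and the smooth weight has integral $n_1\mathcal J$. Up to a negligible error, we obtain
\begin{equation}\label{eq:oneomega}
\mathcal J\sum_{q\le P}\E_{x_1,y_1,x_2,y_2}\,\cc_q(n_2F_1-n_1F_2).
\end{equation}
The sum $\mathcal V_{ba}$ is symmetric to this. For $\mathcal V_{bb}$ we apply (T1) to $m$, and the orthogonality relation
\[
\E_m\,\cc_{q_1}(F_1-mn_1)\,\cc_{q_2}(F_2-mn_2)=\one_{q_1=q_2}\,\cc_{q_1}(n_2F_1-n_1F_2)
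\]
gives \eqref{eq:oneomega} again. By \eqref{eq:QC} and the substitution $\by\mapsto\epsilon\by$, the sum of \eqref{eq:oneomega} over $\omega$ is $4\mathcal J\mathfrak S$.

\subsection{Contribution from coprime $n_1,n_2$}
Such a pair is admissible. The equations $F_1=mn_1$ and $F_2=mn_2$ have a solution $m\in\frac14\Z$ exactly when \eqref{eq:QC} vanishes. After summing over $\epsilon$, this condition becomes $a|Q(\bx)|=|C(\by)|$. In the coordinates \eqref{eq:coords} it reads $|\kappa|=|\kappa(\bv)|$, and we have $t=\alpha(\bx)+\frac12\log|\kappa|$. Since $\Phi$ is even in $\kappa$, we get
\[
\mathcal V_{aa}=\mathcal N(G),\qquad G(\bv,t)=g(v_1)g(v_2)\,\Phi\bigl(\kappa(\bv),t+\tfrac12\log|\kappa(\bv)|\bigr).
\]
The function $G$ is singular along $\kappa(\bv)=0$, but Lemma \ref{le:count} applies to both
\[
G_1=\bigl(1-\theta(Y\kappa(\bv))\bigr)G\qquad\text{and}\qquad G_0=g(v_1)g(v_2)\,\theta(Y\kappa(\bv))\,\theta(t/\LL).
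\]
By \eqref{eq:angle} we have $0\le\mathcal N(G-G_1)\ll\mathcal N(G_0)$. The integrals of $G-G_1$ and $G_0$ are $O(\LL/Y)$. So Lemma \ref{le:count}, the bound $\mathfrak T\ll X^{o(1)}$ and \eqref{eq:J} give
\[
\mathcal V_{aa}=4\mathcal J\mathfrak T+O\Bigl(\frac{X^{o(1)}B^2}{NY}\Bigr).
\]
By \eqref{eq:cross} and Lemma \ref{le:series}, the coprime pairs contribute $O(NB^2\LL^{-10})$ to \eqref{eq:goal}.

\subsection{Contribution from $n_0=(n_1,n_2)>1$}
Here $n_0\ge W$, so there are $O(N^2/W)$ such pairs. The terms \eqref{eq:cross} contribute $O(P^2NB^2/W)$, because $|\mathfrak S|\le P^2$.

If $F_\omega(x,y)=0$, then $aby$ is a square. Hence $a_n^\omega(0)\ll B^{1/2}$, and the terms of $\mathcal V_{aa}$ with $m=0$ contribute $\ll N^2B\le NB^2X^{-\eta}$.

For $m\ne0$ write $n_j=n_0n_j'$. Since $n_0$ divides $4F_1\neq0$, the divisor bound disposes of the sum over $n_0$. What remains is
\[
\ll X^{o(1)}\sum_{n_1',n_2'\le2N/W}\ \sum_{\substack{\bx\in\mathcal Z,\ x_1,x_2\asymp A,\ \by\in\Z^2\\ a|Q(\bx)|=|C(\by)|}}g\Bigl(\frac{y_1}B\Bigr)g\Bigl(\frac{y_2}B\Bigr),
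\]
where $Q$ and $C$ now belong to the pair $(n_1',n_2')$, which is either admissible or equal to $(1,1)$. For an admissible pair, \eqref{eq:angle} and Lemma \ref{le:count} with $G=g(v_1)g(v_2)\theta(t/\LL)$ bound the inner sum by $X^{o(1)}B^2/\sqrt{n_1'n_2'}$. These pairs contribute $\ll X^{o(1)}NB^2/W$. For the pair $(1,1)$ the equation is $a|x_1^2-x_2^2|=b|y_1^3-y_2^3|$. It has $O(AB)$ solutions with $y_1=y_2$ and, by the divisor bound, $\ll X^{o(1)}B^2$ others. Since $AB\le NB^2X^{-\eta}$, this proves \eqref{eq:goal}, and hence the proposition. \qed

\section{Proofs of Theorems \ref{thm:smooth} and \ref{thm:main}}\label{sec:sieve}

\subsection{A combinatorial identity}
Put $U=X^{1/6+\eta}$, so that $w_n$ is supported on $U<n\le U^6$. For a function $u$ we write $u_{\le U}=u\one_{[1,U]}$.

\begin{lemma}\label{le:identity}
On the rough integers in $(U,U^6]$ we have
\[
\frac\Lambda{\log}=2\,\mu_{\le U}*1-\frac12\,(\mu*\mu)_{\le U}*\tau+\sum_j\alpha_j*\beta_j,
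\]
where each $\beta_j$ is supported on the rough integers in $(U,U^2]$ and satisfies \eqref{eq:SW}. The number of terms and the sizes of $\alpha_j$ and $\beta_j$ are bounded in terms of $\delta$ alone.
\end{lemma}

\begin{proof}
We work in the ring of functions on the rough integers up to $U^6$, under Dirichlet convolution, with identity element $\mathbf e$. These integers have at most $2/\delta$ prime factors. So every function that vanishes at $1$ is nilpotent of bounded order, and the power series below are polynomials of bounded degree. Linnik's identity says that the constant function $1$ equals $\exp(\lambda)$, where $\lambda=\Lambda/\log$.

Let $\mathcal S$ be the class of bounded functions that satisfy \eqref{eq:SW}. It is closed under addition, under restriction to an interval, and under convolution with any bounded function. It contains $\lambda$, by (T3) and because $\lambda$ vanishes below $W$. Hence it contains $\mu-\mathbf e=\exp(-\lambda)-\mathbf e$.

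Write $u\equiv v$ if $u-v$ is a sum of boundedly many terms $\alpha*\beta$, with $\alpha$ bounded and with $\beta\in\mathcal S$ supported in $(U,U^2]$. Let
\[
\Theta=\mathbf e-\mu_{\le U}*1=(\mu-\mu_{\le U})*1.
\]
This function lies in $\mathcal S$ and vanishes on $[1,U]$. It is therefore equivalent to its restriction to $(U^2,U^6]$, whose third convolution power is zero. Consequently
\[
\lambda+\log\mu_{\le U}=\log(\mathbf e-\Theta)\equiv-\Theta-\tfrac12\,\Theta*\Theta=-\tfrac32\,\mathbf e+2\,\mu_{\le U}*1-\tfrac12\,\mu_{\le U}*\mu_{\le U}*\tau.
\]
If $u,v\in\mathcal S$ are supported in $[1,U]$, then $u*v\equiv(u*v)_{\le U}$. We apply this repeatedly, starting from $\mu_{\le U}-\mathbf e$. It shows that $\mu_{\le U}*\mu_{\le U}\equiv(\mu*\mu)_{\le U}$, and that $\log\mu_{\le U}$ is equivalent to a function supported in $[1,U]$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:smooth}}
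In this subsection we display the dependence on $\delta$ and $\eta$. The powers of primes below $W$ contribute $O(WB\LL^2)$. On the support of $w_n$ we have $\log n=\LL+O(1)$, so Proposition \ref{prop:I} with $k=1$ gives
\[
\sum_n\Lambda(n)w_n=\LL\rsum_n\frac{\Lambda(n)}{\log n}w_n+o(X^{5/6}).
\]
We insert Lemma \ref{le:identity} into the sum on the right. Since $\sum^*_{k\le U}\tau(k)/k\ll\delta^{-2}$, Propositions \ref{prop:I} and \ref{prop:I2} show that the first two terms contribute $O(\delta^{-4}e^{-s}X^{5/6}/\LL)$ to this sum.

In each term $\alpha_j*\beta_j$, the part in which the argument of $\beta_j$ is at most $X^{1/3-\eta}$ contributes $o(X^{5/6}/\LL)$, by Proposition \ref{prop:II}. By Proposition \ref{prop:I}, the other part is
\[
\ll_\delta\rsum_{X^{1/3-\eta}<k\le X^{1/3+2\eta}}\Bigl(\frac{\mathcal XV}k+E_k\Bigr)\ll_\delta\frac{\eta X^{5/6}}{\LL},
\]
because (T7) shows that the rough integers have density $O(V)$ in dyadic intervals of this size. Altogether,
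\[
\limsup_{X\to\infty}X^{-5/6}\Bigl|\sum_n\Lambda(n)w_n\Bigr|\le O\bigl(\delta^{-4}e^{-1/(1000\delta)}\bigr)+O_\delta(\eta).
\]
The left side does not depend on $\delta$ or $\eta$. We let $\eta\to0$ and then $\delta\to0$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Let $\eps>0$ be small, and take $f=g\in C_c^\infty(0,1)$ with $\one_{[\eps,1-\eps]}\le f\le1$. By Theorem \ref{thm:smooth} and the prime number theorem,
\[
\sum_{x,y}f\bigl(\tfrac xA\bigr)g\bigl(\tfrac yB\bigr)\Lambda(F(x,y))=(1+O(\eps)+o(1))X^{5/6}.
\]
The weight equals $1$ on $(0,A]\times(0,B]$ outside four rectangles of area $\eps X^{5/6}$. By \eqref{eq:local}, each rectangle contains $\eps X^{5/6}/c+O(A)$ points with $c\mid F$, for square-free $c\le X^{1/5}$. Hence, by (T7) with $w=X^{1/100}$ and $s=20$, it contains $O(\eps X^{5/6}/\LL)$ points at which $F$ has no prime factor below $X^{1/100}$. The powers of smaller primes contribute $O(X^{1/100}B\LL^2)$. So the four rectangles contribute $O(\eps X^{5/6})$ to the sum in Theorem \ref{thm:main}, and we conclude by letting $\eps\to0$. \qed

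\begin{thebibliography}{99}

\bibitem{BY}
S.~Baier and M.~P. Young.
Mean values with cubic characters.
\emph{J. Number Theory}, 130(4):879--903, 2010.

\bibitem{DFI}
W.~Duke, J.~B. Friedlander, and H.~Iwaniec.
Equidistribution of roots of a quadratic congruence to prime moduli.
\emph{Ann. of Math. (2)}, 141(2):423--441, 1995.

\bibitem{FI}
J.~Friedlander and H.~Iwaniec.
The polynomial $X^2+Y^4$ captures its primes.
\emph{Ann. of Math. (2)}, 148(3):945--1040, 1998.

\bibitem{ODC}
J.~Friedlander and H.~Iwaniec.
\emph{Opera de cribro}.
Amer. Math. Soc. Colloq. Publ. 57, 2010.

\bibitem{GM1}
L.~Grimmelt and J.~Merikoski.
On the greatest prime factor and uniform equidistribution of quadratic polynomials.
arXiv:2505.00493, 2025.

\bibitem{GM2}
L.~Grimmelt and J.~Merikoski.
Weighted averages of $\SL_2(\R)$ automorphic kernel, Part I: non-oscillatory functions.
arXiv:2505.00489, 2025.

\bibitem{GMPP}
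L.~Grimmelt, J.~Merikoski, M.~Pandey, and A.~Pascadi.
Primes and the M\"obius function over quadratic polynomials.
arXiv:2610.41356, 2026.

\bibitem{HBq}
D.~R. Heath-Brown.
A mean value estimate for real character sums.
\emph{Acta Arith.}, 72(3):235--275, 1995.

\bibitem{HB}
D.~R. Heath-Brown.
Primes represented by $x^3+2y^3$.
\emph{Acta Math.}, 186(1):1--84, 2001.

\bibitem{IK}
H.~Iwaniec and E.~Kowalski.
\emph{Analytic number theory}.
Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{M}
J.~Merikoski.
On primes represented by $aX^2+bY^3$.
arXiv:2503.05396, 2025.

\bibitem{V}
R.~C. Vaughan.
\emph{The Hardy--Littlewood method}.
Cambridge Tracts in Math. 125, second edition, 1997.

\end{thebibliography}
\end{document}
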